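\documentclass[12pt]{amsart}
\usepackage{amssymb}
\calclayout
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\ud}{\,d}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\renewcommand\P{{\mathcal P}}
\newcommand\T{{\mathcal T}}
\newcommand\D{{\mathcal D}}
\newcommand\RM{\mathrm{RM}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\eps}{\operatorname{\epsilon}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Conforming symmetric stresses of every degree]{Conforming symmetric
stresses of every degree on uniformly refined tetrahedral meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
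We study the plainest conforming mixed method for elasticity in three
dimensions. The stress is approximated by all symmetric piecewise polynomial
fields of degree $k$ with square integrable divergence, and the displacement
by discontinuous piecewise polynomials of degree $k-1$. This pair is known to
be stable for $k\ge4$, and in lower degrees on split meshes or under
conditions on the mesh. We prove that it is stable for every $k\ge1$ on the
meshes produced by standard uniform refinement of an arbitrary tetrahedral
mesh. In particular, piecewise linear stresses and piecewise constant
displacements give a convergent, conforming and exactly symmetric method, with
no splitting, enrichment or stabilization.
\end{abstract}

\maketitle

\section{Introduction}
In the Hellinger--Reissner formulation of elasticity, the stress is sought in
the space $H(\div,\Omega;\Sym)$ of symmetric matrix fields with square
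integrable divergence, and the displacement in $L^2(\Omega;\R^3)$. The first
discretization that comes to mind takes for $\Sigma_h$ all fields in
$H(\div,\Omega;\Sym)$ which are piecewise polynomial of degree at most $k$,
and for $V_h$ all piecewise polynomial vector fields of degree at most $k-1$.
It is conforming and exactly symmetric, and $\div\Sigma_h\subset V_h$. The only
question is whether the inf-sup condition holds. Doubt on this point in low
degrees has motivated much of the work on composite, nonconforming and weakly
symmetric elements. In this paper we show that, on uniformly refined meshes,
no restriction on the degree is needed.

Let $\T_0$ be any tetrahedral mesh of a Lipschitz polyhedron. Let $\T_h$,
$h=1/m$, be obtained by dividing each tetrahedron into $m^3$ in the standard
way, with $m\ge4$. For $m=2^j$ this is $j$ steps of regular refinement. We
prove that, for every $k\ge1$, each $g\in V_h$ is the divergence of some
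$\tau\in\Sigma_h$ with
\[
\|\tau\|_{H(\div)}\le c\|g\|_{L^2},
\]
where $c$ does not depend on $h$. No geometric or combinatorial condition is
placed on $\T_0$, and tractions may be prescribed on part of the boundary. The
method therefore converges with order $k$ in $H(\div)\times L^2$. The range of
degrees is the largest possible, since piecewise constant fields in $H(\div)$
are divergence free. For $k=1$ the method has asymptotically $7$ stress
unknowns and $3$ displacement unknowns per tetrahedron. The nonconforming
method of Arnold, Awanou and Winther \cite{AAW14}, which is also of first
order, has $24$ and $12$.

Our proof does not construct a local commuting projection. We study instead the
discrete displacements which are orthogonal to the divergences of locally
supported stresses. For $k=1$ they lie in a space of dimension $14$, spanned by
the rigid motions and eight oscillating modes. We do not eliminate these modes
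locally. We show that their amplitudes satisfy an inequality of Korn type in
each tetrahedron of $\T_0$, and that they are determined by the displacement
on the other side of any one of its faces. Control of the displacement then
spreads inward from the clamped boundary.

Section~\ref{prelim} describes the meshes and the spaces. Section~\ref{elts}
contains the local analysis of the linear elements. In section~\ref{errors} we
prove stability and convergence, and in section~\ref{higher} we complete the
proof for higher degrees.

The first stable conforming elements with polynomial shape functions are due to
Arnold and Winther \cite{AW02} in two dimensions, and to Adams and Cockburn
\cite{AC05} and Arnold, Awanou and Winther \cite{AAW08} in three. The
tetrahedral elements contain quartics, and heuristic arguments in
\cite{AW02,AAW08} suggest that much simpler ones do not exist. This led to the
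nonconforming quadratic elements of \cite{AW03,GG11,AAW14}. Those arguments
concern spaces assembled from degrees of freedom on single elements, and the
full space $\Sigma_h$ is not of that kind. Hu and Zhang \cite{HZ15} proved
that a subspace of $\Sigma_h$ is stable on all shape regular tetrahedral meshes
when $k\ge4$. Hu, Ma and Sun obtained $k=3$ under conditions on the mesh
\cite{HMS23}, and $k=3$ and $k=2$ on macroelements of four and twelve
tetrahedra, respectively \cite{HMS24}. Gong, Wu and Xu \cite{GWX19} studied the
full space and its hybridization, and proved stability for $k=2,3$ on meshes,
such as barycentric splits, which carry a suitable Stokes pair. Linear stresses
are known to be stable on barycentric splits \cite{JM78,Krizek82,GGL24,CH25}
and on Worsey--Farin splits \cite{GGGN23}. We know of no earlier stability
result for $k=1$ or $k=2$ on the standard refinements considered here. For
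comparison, the Scott--Vogelius Stokes element on Freudenthal meshes was
recently shown to be stable from degree four on \cite{DMYZ26,LL26}. We make no
use of Stokes pairs.

Several of our tools are borrowed. The passage from local null spaces to local
estimates is that of Stenberg's macroelement technique \cite{Stenberg84}. The
averaging in Lemma~\ref{korn} follows Brenner's proof of Korn's inequality for
piecewise smooth fields \cite{Brenner04}. The reduction of higher degrees to
piecewise rigid motions is due to Hu and Zhang \cite{HZ15}. Integration along
mesh lines, as in Remark~\ref{lines}, was used on rectangular grids by Hu, Man
and Zhang \cite{HMZ14}. Unlike the results of \cite{AAW14,HZ15}, ours is not a
statement about all shape regular meshes: the constant depends on $\T_0$.

\section{Preliminaries}\label{prelim}
Let $\Omega\subset\R^3$ be a bounded connected Lipschitz polyhedron with a
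conforming tetrahedral mesh $\T_0$. Let $\Gamma_D$ be a nonempty union of
boundary faces of $\T_0$, and let $\Gamma_N$ be the rest of the boundary. We
write $\Sym$ for the symmetric $3\times3$ matrices, $\RM$ for the rigid motions
$x\mapsto a+b\times x$, and $(\cdot,\cdot)$ for the $L^2$ inner product. The
norm of $H^s(\omega)$ is $\|\cdot\|_{s,\omega}$, and $\omega$ is omitted when
it is $\Omega$. Set
\[
\Sigma=\{\,\tau\in H(\div,\Omega;\Sym)\mid \tau n=0\text{ on }\Gamma_N\,\},
\qquad V=L^2(\Omega;\R^3).
\]
Given $g\in V$, we seek $(\sigma,u)\in\Sigma\times V$ such that
\begin{equation}\label{HR}
(A\sigma,\tau)+(\div\tau,u)=0,\quad (\div\sigma,v)=(g,v),
\qquad (\tau,v)\in\Sigma\times V.
\end{equation}
The compliance tensor $A$ is bounded, symmetric and uniformly positive
definite.

We describe the refinement in its most symmetric coordinates. Let
\[
t_1=(1,1,1),\quad t_2=(1,-1,-1),\quad t_3=(-1,1,-1),\quad t_4=(-1,-1,1),
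\]
so that $\sum t_a=0$. For a point $v$ of the lattice which these vectors
generate and a permutation $abcd$ of $1234$, put
\[
[v;abcd]=\conv\{v,\ v+t_a,\ v+t_a+t_b,\ v-t_d\}=[v+t_a;bcda].
\]
When $v$ is understood we write only the word $abcd$. These tetrahedra form the
Freudenthal triangulation of $\R^3$. It is invariant under lattice
translations, permutations of the $t_a$, and $x\mapsto-x$. An edge is
\emph{short} if it is parallel to some $t_a$, and \emph{long} if it is parallel
to some $t_a+t_b$, $a\ne b$. A short edge lies in six tetrahedra and a long
edge in four. Each face has two short edges and one long edge.

Let $P_0=0$, $P_1=t_1$, $P_2=t_1+t_2$, $P_3=-t_4$. The simplex
$S_m=\conv\{mP_0,\dots,mP_3\}$ is a union of $m^3$ tetrahedra of the
triangulation. Its lattice translates are called \emph{copies} of $S_m$. For
$m\ge j\ge3$, the simplex $S_m$ is covered by the copies of $S_j$ which it
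contains. The cyclic shift $P_i\mapsto P_{i+1}$, $t_a\mapsto t_{a+1}$, with
indices modulo $4$, induces a symmetry of the triangulated simplex $S_m$.

For each $T\in\T_0$ fix an affine map of $S_1$ onto $T$, in any way. With
$h=1/m$, these maps carry the triangulation of $S_1=hS_m$ to a mesh $\T_h$ of
$\Omega$. It is conforming, because each face of $\T_0$ is cut into $m^2$
congruent triangles independently of the choices. This is the edgewise
subdivision of $\T_0$ \cite{EG00}, and for $m=2^j$ it is the mesh produced by
Bey's refinement \cite{Bey95}. For $k\ge1$ we define
\begin{align*}
\Sigma_h&=\{\,\tau\in\Sigma\mid\tau|_K\in\P_k(K;\Sym),\ K\in\T_h\,\},\\
V_h&=\{\,v\in V\mid v|_K\in\P_{k-1}(K;\R^3),\ K\in\T_h\,\}.
\end{align*}
The discrete solution $(\sigma_h,u_h)\in\Sigma_h\times V_h$ is defined by
\begin{equation}\label{HRh}
(A\sigma_h,\tau)+(\div\tau,u_h)=0,\quad (\div\sigma_h,v)=(g,v),
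\qquad (\tau,v)\in\Sigma_h\times V_h.
\end{equation}
Throughout, $c$ in an inequality denotes a constant which may depend on $\T_0$,
$k$ and $A$, but not on $h$.

Under an affine change of variables with matrix $B$, we replace a stress $\tau$
by $B\tau B'$ and a displacement $u$ by $(B')^{-1}u$, where the prime denotes
the transpose. This preserves symmetry, degrees, continuity of $\tau n$, rigid
motions, and the products of $u$ with edge vectors. It multiplies
$(\div\tau,u)$ by a constant. We may therefore work in the lattice coordinates
of any one $T\in\T_0$.

Let $k=1$ or $2$, and let $\omega$ be a triangulated polyhedron. Denote by
$\Sigma(\omega)$ the piecewise $\P_k$ fields $\tau\in H(\div,\omega;\Sym)$ with
$\tau n=0$ on $\partial\omega$. Denote by $R(\omega)$ the piecewise constant
vector fields if $k=1$, and the piecewise rigid motions if $k=2$. We write
$u_K=u|_K$. The local null space is
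\[
N(\omega)=\{\,u\in R(\omega)\mid(\div\tau,u)=0,\ \tau\in\Sigma(\omega)\,\}.
\]
If $\omega'\subset\omega$, then $u\in N(\omega)$ implies
$u|_{\omega'}\in N(\omega')$, since stresses may be extended by zero.

We study $N(\omega)$ by means of multipliers on the faces. Let $\lambda_v$ be
the hat function of the vertex $v$. If $k=1$, let $\psi=\lambda_v$ and
$G=\{v\}$. If $k=2$, let $\psi=\lambda_v\lambda_{v'}$ and $G=\{v,v'\}$, where
$v'$ is $v$ or a neighbor of $v$. For a face $f\supset G$ put
$x_f=\int_f\psi x\ud s/\int_f\psi\ud s$.

\begin{lemma}\label{mult}
Let $u\in N(\omega)$ and fix $\psi$. There are vectors $\hat u_f$, one for each
face $f\supset G$, with the following property. Let $K\supset G$ have vertices
$v$ and $v+q_i$, $i=1,2,3$, and let $f_i$ be its face opposite $v+q_i$. Put
$\mu_i=u_K(x_{f_i})-\hat u_{f_i}$ if $f_i\supset G$, and $\mu_i=0$ otherwise.
Then
\begin{equation}\label{M}
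\mu_i\cdot q_j+\mu_j\cdot q_i=0,\qquad 1\le i,j\le3.
\end{equation}
\end{lemma}
\begin{proof}
Take constant matrices $\sigma_K\in\Sym$ for $K\supset G$, and let
$\tau=\psi\sigma_K$ on $K$. Then $\tau\in\Sigma(\omega)$ exactly when
$\sum_{K\supset f}\sigma_Kn_K=0$ for every face $f\supset G$, where $n_K$ is
the outward normal and the sum has one or two terms. Since $\eps(u_K)=0$,
\[
\sum_K\int_K\div\tau\cdot u\ud x=\sum_K\sum_{G\subset f\subset K}
\Bigl(\int_f\psi\ud s\Bigr)u_K(x_f)\cdot\sigma_Kn_K.
\]
This functional of $(\sigma_K)$ vanishes when the constraints hold, so it is a
linear combination of them. Hence there are $\hat u_f$ such that the right side
vanishes for all $(\sigma_K)$ once $u_K(x_f)$ is replaced by
$u_K(x_f)-\hat u_f$. The ratio $\int_f\psi\ud s/|f|$ does not depend on $f$,
and $|f_i|n_K=-3|K|\grad\lambda_{v+q_i}$. Thus
$\sum_i\mu_i\cdot\sigma\grad\lambda_{v+q_i}=0$ on each $K$, for all
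$\sigma\in\Sym$. These three gradients form the basis dual to the $q_i$, so the
choice $\sigma=q_iq_j'+q_jq_i'$ gives \eqref{M}.
\end{proof}

\section{The linear elements}\label{elts}
In this section $k=1$. For a piecewise constant field $u$ on the lattice we
write
\[
p_a(K)=u_K\cdot t_a,\qquad p_{ab}=p_a+p_b.
\]
Then $p_1+p_2+p_3+p_4=0$, and any three of these numbers determine $u_K$.
Equation \eqref{M} becomes
\begin{equation}\label{M1}
\hat u_{f_i}\cdot q_i=u_K\cdot q_i,\qquad
\hat u_{f_i}\cdot q_j+\hat u_{f_j}\cdot q_i=u_K\cdot(q_i+q_j),
\end{equation}
and these identities imply
\begin{equation}\label{M2}
\hat u_{f_i}\cdot(q_i-q_j)=\hat u_{f_j}\cdot(q_i-q_j).
\end{equation}
For $K=abcd$ we take $q_1=t_a$, $q_2=t_a+t_b$, $q_3=-t_d$. The faces $f_1$,
$f_2$, $f_3$ are then shared with $bacd$, $acbd$, $abdc$, respectively.

We call the sequence $abcd$, $bacd$, $bcad$, $bcda$ an \emph{$a$-chain} at $v$.
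Its last member is the first one translated by $-t_a$, and the two middle
members lie in the convex hull of these two. In the four members, $t_a$ equals
$q_1$, $q_2-q_1$, $q_3-q_2$ and $-q_3$, respectively. So \eqref{M1} and
\eqref{M2} give, for any of the three faces $f$ between consecutive members,
\begin{equation}\label{chain}
\hat u_f\cdot t_a=p_a(abcd),\qquad \hat u_f\cdot t_a=p_a(bcda).
\end{equation}
The first identity holds if the part of the chain before $f$ lies in $\omega$,
and the second if the part after $f$ does.

\begin{lemma}\label{relations}
Let $u\in N(S_m)$. Each of the following relations holds whenever the
tetrahedra which occur in it lie in $S_m$. First,
\begin{equation}\label{T}\tag{T}
p_a(K)=p_a(K-t_a).
\end{equation}
Second, at any vertex $v$,
\begin{equation}\label{R}\tag{R}
p_{ab}(abcd)-p_{ac}(acbd)=p_b(K_b)-p_c(K_c),
\end{equation}
where $K_b$ is either $bacd$ or $acdb$, and $K_c$ is either $cabd$ or $abdc$.
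Third, around the long edge from $v$ to $v+t_a+t_b$,
\begin{gather}
p_{ab}(abcd)-p_{ab}(bacd)+p_{ab}(badc)-p_{ab}(abdc)=0,\label{Q1}\tag{Q1}\\
\begin{split}
(p_a-p_d)(abcd)&-(p_b-p_d)(bacd)\\
&+(p_b-p_c)(badc)-(p_a-p_c)(abdc)=0.
\end{split}\label{Q2}\tag{Q2}
\end{gather}
\end{lemma}
\begin{proof}
Relation \eqref{T} follows from \eqref{chain} and the convexity of $S_m$. Let
$f$ be the face between $abcd$ and $acbd$. By \eqref{M1},
$\hat u_f\cdot(t_a+t_b)=p_{ab}(abcd)$ and
$\hat u_f\cdot(t_a+t_c)=p_{ac}(acbd)$. The face $f$ is the middle face of a
$b$-chain and of a $c$-chain, so $\hat u_f\cdot t_b=p_b(K_b)$ and
$\hat u_f\cdot t_c=p_c(K_c)$. This gives \eqref{R}.

Now take the second identity of \eqref{M1} with $i=1$, $j=3$ on the four
tetrahedra around the long edge. In the alternating sum the multipliers cancel,
which gives \eqref{Q2}. The same computation at the other endpoint gives
\eqref{Q2} with $q_1+q_3$ replaced by $q_1+q_3-2(t_a+t_b)$. The difference is
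\eqref{Q1}.
\end{proof}

The system \eqref{T}--\eqref{Q2} is invariant under the symmetries of the
triangulation listed in section~\ref{prelim}. To solve it, attach to
$K=[v;abcd]$ the vector
\[
e_K=\tfrac12\sgn(abcd)\,(t_a+t_c).
\]
It does not depend on the representation of $K$, and it is one of the
coordinate vectors $\pm e_x,\pm e_y,\pm e_z$. Let
\[
X=\{\,x\mapsto a+\kappa x\mid a\in\R^3,\ \kappa\in\R\,\},\qquad
Y=\RM\times X\times X,
\]
so that $\dim Y=14$. For $\eta=(w,s,r)\in Y$ define a piecewise constant field
by
\begin{equation}\label{Phi}
(\Phi\eta)_K=w+(s\cdot e_K)e_K-\tfrac13s+r\times e_K,
\end{equation}
with $w$, $s$ and $r$ evaluated at the centroid of $K$.

\begin{lemma}\label{kernel}
For $m=3,4$, every $u\in N(S_m)$ is the restriction of $\Phi\eta$ for some
$\eta\in Y$. If $\Phi\eta$ vanishes on a copy of $S_2$, then $\eta=0$.
\end{lemma}
\begin{proof}
\emph{Step 1. The fields $\Phi\eta$ satisfy the relations.} A permutation of
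the $t_a$ is induced by an orthogonal matrix $Q$, and $e_{QK}=(\det Q)Qe_K$.
So $\Phi Y$ is invariant under these maps and under lattice translations, and
it suffices to take $v=0$ and $abcd=1234$. Relation \eqref{T} holds because
$e_K=e_{K-t_1}$, $(t_1\cdot e_K)^2=|t_1|^2/3$, and both $b\times t_1$ and
$t_1\times e_K$ are orthogonal to $t_1$. Given \eqref{T}, the other relations
amount to
\begin{align*}
2u_x(1234)-2u_y(1324)&=u(1342)\cdot t_2-u(1243)\cdot t_3,\\
u_x(1234)+u_x(2143)&=u_x(2134)+u_x(1243),\\
u_y(1234)-u_y(2143)&=u_z(1243)-u_z(2134).
\end{align*}
They follow by substituting into \eqref{Phi} the data
\[
\begin{array}{c|cc}
K&\text{centroid}&e_K\\\hline
1234&(1,\frac12,0)&e_y\\[2pt]
2143&(1,-\frac12,0)&-e_y\\[2pt]
1324&(\frac12,1,0)&-e_x
\end{array}
\qquad\quad
\begin{array}{c|cc}
K&\text{centroid}&e_K\\\hline
1243&(1,0,\frac12)&-e_z\\[2pt]
2134&(1,0,-\frac12)&e_z\\[2pt]
1342&(0,1,\frac12)&e_z
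\end{array}
\]

\emph{Step 2. On $S_2$ the solutions form a space of dimension at most $14$.}
Write $ij$ for the point $P_i+P_j$. The simplex $S_2$ consists of the corner
tetrahedra $U_i=P_i+S_1$ and of four tetrahedra around the long edge from $02$
to $13$. Their vertices are
\begin{gather*}
O_0=\{02,13,12,23\},\qquad O_1=\{02,13,23,03\},\\
O_2=\{02,13,03,01\},\qquad O_3=\{02,13,01,12\}.
\end{gather*}
On this long edge, \eqref{Q1} and \eqref{Q2} read
\begin{gather}
p_{13}(O_0)-p_{13}(O_1)+p_{13}(O_2)-p_{13}(O_3)=0,\label{q1}\\
(p_1-p_4)(O_0)-(p_3-p_4)(O_1)+(p_3-p_2)(O_2)-(p_1-p_2)(O_3)=0.\label{q2}
\end{gather}
Relation \eqref{R} with $[v;abcd]=[02;1234]$ and its cyclic shifts give
\begin{align*}
p_{12}(U_2)&=p_{13}(O_0)+p_2(O_3)-p_3(O_1),\tag{A0}\\
p_{23}(U_3)&=p_{24}(O_1)+p_3(O_0)-p_4(O_2),\tag{A1}\\
p_{34}(U_0)&=p_{13}(O_2)+p_4(O_1)-p_1(O_3),\tag{A2}\\
p_{14}(U_1)&=p_{24}(O_3)+p_1(O_2)-p_2(O_0).\tag{A3}
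\end{align*}
By \eqref{T}, $p_a(U_{a-1})=p_a(U_a)$. These four numbers and (A0)--(A3)
determine $u$ on the $U_i$ from its values on the $O_i$. By \eqref{q1} and
\eqref{q2}, the latter have at most $10$ free parameters.

\emph{Step 3. A solution on $S_3$ which vanishes on $P_0+S_2$ is zero.} The
simplex $S_3$ consists of the four copies $P_j+S_2$ and a central tetrahedron
$I$. Write $O_i^j=P_j+O_i$ and $U_{ij}=P_j+U_i=U_{ji}$. The relations of Step 2
hold in each copy. Relation \eqref{R} with $[13;2413]$ and with $[12;3241]$,
translated by $P_j$, and the cyclic shifts of these give the following further
relations in the copies $j$ indicated:
\begin{align*}
p_{12}(I)&=p_{24}(O_0)-p_4(O_3)+p_1(O_1),&j&=0,\tag{B0}\\
p_{23}(I)&=p_{13}(O_1)-p_1(O_0)+p_2(O_2),&j&=1,\tag{B1}\\
p_{34}(I)&=p_{24}(O_2)-p_2(O_1)+p_3(O_3),&j&=2,\tag{B2}\\
p_4(I)&=p_2(U_2)-p_{23}(O_0)+p_{34}(O_3),&j&=0,3,\tag{C0}\\
p_1(I)&=p_3(U_3)-p_{34}(O_1)+p_{14}(O_0),&j&=1,0,\tag{C1}\\
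p_2(I)&=p_4(U_0)-p_{14}(O_2)+p_{12}(O_1),&j&=2,1,\tag{C2}\\
p_3(I)&=p_1(U_1)-p_{12}(O_3)+p_{23}(O_2),&j&=3,2.\tag{C3}
\end{align*}
In copy $0$, the relations (B0), (C0) and (C1) give $u_I=0$. By \eqref{T},
$p_1=0$ on copy $1$ and $p_4=0$ on copy $3$. In particular
$p_{23}(U_{13})=0$. Again by \eqref{T}, we may set
\begin{gather*}
\alpha_i=p_2(O_i^1)=p_2(O_i^2),\qquad \beta_i=p_3(O_i^2)=p_3(O_i^3),\\
\varphi_i=p_3(O_i^1),\qquad\gamma_i=p_1(O_i^2).
\end{gather*}

In copy $1$, the relations (B1), (C2) and (A2) read
\[
\varphi_1+\alpha_2=0,\qquad\alpha_1+\alpha_2+\varphi_2=0,\qquad
\varphi_2-\alpha_1-\varphi_1=0.
\]
So $\alpha_1=0$ and $\varphi_1=\varphi_2=-\alpha_2$. Next (A1) gives
$\varphi_0=-\alpha_2$, and \eqref{q1} gives $\varphi_3=-\alpha_2$. Then
\eqref{q2} and (C1) give
\[
\alpha_2=\alpha_0+\alpha_3,\qquad p_3(U_{13})=\alpha_0+\varphi_0=-\alpha_3.
\]
The reflection which exchanges $P_1$ and $P_3$ sends $t_a$ to $-t_{5-a}$ and
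exchanges $O_1$ and $O_3$. Applying it to these conclusions, we get
\[
\beta_3=0,\qquad p_2(O_i^3)=-\beta_2,\qquad\beta_2=\beta_0+\beta_1,\qquad
p_2(U_{13})=-\beta_1.
\]
Since $p_{23}(U_{13})=0$, it follows that $\beta_1=-\alpha_3$.

In copy $2$, (B2) gives $\gamma_2+\beta_2=0$, so $p_4(O_2^2)=-\alpha_2$. The
long edge from $P_0+P_1+P_2$ in the direction $t_2+t_3$ is surrounded by
$2341=U_{02}$, $3241=O_0^0$, $3214=I$ and $2314=O_2^2$. As $u$ vanishes on the
first three, \eqref{Q1} and \eqref{Q2} give
$p_{23}(O_2^2)=(p_2-p_4)(O_2^2)=0$. Hence $\alpha_2=\beta_2=\gamma_2=0$. Now
(C2) gives $\gamma_1=0$, and (C3) gives $\gamma_3=-\alpha_3$, because
$p_1(U_{12})=0$. Then (A2) reads $0=-\beta_1-\gamma_3=2\alpha_3$. It follows
that all $\alpha_i$, $\beta_i$ and $\varphi_i$ vanish, as does $\gamma_3$, and
\eqref{q1} gives $\gamma_0=0$. So $u=0$ on every $O_i^j$ and on $U_{13}$.

On $U_{12}$ we have $p_1=0$, $p_3=p_3(U_{13})=0$, and $p_{12}=0$ by (A0). So
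$u$ vanishes on $U_{12}$, and by reflection on $U_{23}$. On each remaining
corner $U_{jj}$ it vanishes by the argument of Step 2.

\emph{Step 4.} By cyclic symmetry, Step 3 applies to each of the four copies of
$S_2$ in $S_3$. Suppose that $\Phi\eta$ vanishes on a copy of $S_2$. By Step 1
and repeated use of Step 3, it vanishes on the whole lattice. Then the affine
function in \eqref{Phi} is identically zero for each of the six values of
$e_K$. This gives $r=0$ and $s_xe_x=s_ye_y=s_ze_z$, so $s=0$ and $w=0$.

By Steps 2 and 3, the solutions on $S_3$ form a space of dimension at most
$14$. We have just seen that $\Phi$ maps $Y$ injectively into it, hence onto
it. With Lemma~\ref{relations} this proves the case $m=3$. The four copies of
$S_3$ in $S_4$ meet pairwise in copies of $S_2$, so they have the same $\eta$.
\end{proof}

The next lemma treats a face of $\T_0$. Nothing is assumed about the shape of
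the neighboring tetrahedron or about the ordering of its vertices.

\begin{lemma}\label{trans}
Let $S=S_4$, and let $S'$ be an affine image of $S_4$, with the induced
triangulation, such that $S\cap S'$ is a common face $F$. If
$u\in N(S\cup S')$ vanishes on $S'$, then $u=0$.
\end{lemma}
\begin{proof}
After a cyclic shift, $F$ is the face opposite $P_0$, which is parallel to
$t_2$ and $t_3$. Let $v$ be one of the three lattice points interior to $F$.
The tetrahedra of $S$ at $v$ are the twelve words in which $4$ precedes $1$.
Those with a face in $F$ are the words in which $41$ occurs as a block, and we
write $*$ for this block. In cyclic order, the triangles of $F$ at $v$ are
\[
F_1={*}23,\quad F_2=2{*}3,\quad F_3=23{*},\quad
F_4=32{*},\quad F_5=3{*}2,\quad F_6={*}32.
\]
The edges between $F_1$ and $F_2$, between $F_2$ and $F_3$, and between $F_3$
and $F_4$ have the directions $-t_3$, $t_2$ and $t_2+t_3$. The triangle
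$F_{i+3}$ is opposite $F_i$. Let $\hat u_i$ be the multiplier on $F_i$ given by
Lemma~\ref{mult} for $S\cup S'$. By \eqref{chain},
\begin{equation}\label{table}
\begin{array}{c|cc}
i&\hat u_i\cdot t_1&\hat u_i\cdot t_4\\\hline
1&p_1(4231)&p_4(4123)\\
2&p_1(2431)&p_4(4213)\\
3&p_1(2341)&p_4(4231)
\end{array}
\qquad
\begin{array}{c|cc}
i&\hat u_i\cdot t_1&\hat u_i\cdot t_4\\\hline
4&p_1(3241)&p_4(4321)\\
5&p_1(3421)&p_4(4312)\\
6&p_1(4321)&p_4(4132)
\end{array}
\end{equation}
The first identity of \eqref{M1} gives
\begin{equation}\label{mid}
\hat u_2\cdot(t_2+t_4)=p_{24}(2413),\qquad
\hat u_5\cdot(t_3+t_4)=p_{34}(3412).
\end{equation}
The second, with $i=1$ and $j=3$ on two adjacent tetrahedra, gives
\begin{equation}\label{pair}
\begin{aligned}
\hat u_3\cdot t_2-\hat u_4\cdot t_3&=(p_2-p_1)(2341)-(p_3-p_1)(3241),\\
\hat u_6\cdot t_2-\hat u_1\cdot t_3&=(p_4-p_3)(4123)-(p_4-p_2)(4132).
\end{aligned}
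\end{equation}

If $u$ were zero on $S$, these formulas would give
$\hat u_i\cdot(t_2+t_3)=0$, $\hat u_2=\hat u_5=0$, and
$\hat u_3+\hat u_4=\hat u_6+\hat u_1=0$. We apply this observation to $S'$, in
its own lattice coordinates. Let $\ell\in\{t_2,t_3,t_2+t_3\}$ be the direction
of those edges in $F$ which are long for $S'$. We obtain:
\begin{enumerate}
\item[(i)] $\hat u_i\cdot\ell=0$ for all $i$;
\item[(ii)] $\hat u_i+\hat u_j=0$ if $F_i$ and $F_j$ share an edge parallel to
$\ell$;
\item[(iii)] $\hat u_i=0$ on the two remaining triangles.
\end{enumerate}

By Lemma~\ref{kernel}, $u=\Phi\eta$ on $S$. Suppose first that $\eta$ is
constant. We show that \eqref{table}--\eqref{pair} and (i)--(iii) at one vertex
force $\eta=0$. Absorb $-s/3$ into $w$, and put $w_a=w\cdot t_a$. By
\eqref{table}, the pairs $(\hat u_i\cdot t_1,\hat u_i\cdot t_4)$ are
\begin{align*}
i=1,4:&\quad(w_1+s_x,\ w_4-s_y)\pm(r_z-r_y,\ r_x+r_z),\\
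i=2,5:&\quad(w_1+s_z,\ w_4+s_z)\pm(r_x-r_y,\ r_x-r_y),\\
i=3,6:&\quad(w_1+s_y,\ w_4-s_x)\pm(r_x-r_z,\ -r_y-r_z),
\end{align*}
with the upper sign for $i\le3$. Conditions (ii) and (iii) are invariant under
$i\mapsto i+3$, so they hold separately for the terms with and without $r$.

Let $\ell=t_2+t_3=-t_1-t_4$. Then $\hat u_2=0$ and $\hat u_3+\hat u_4=0$. For
$r$ this says $r_x=r_y$, $r_z=r_x$ and $r_z=-r_x$, so $r=0$. Condition (i) for
$i=1,3$ gives $w_1+w_4=0$ and $s_x=s_y$. From $\hat u_2=0$ we get
$w_1=w_4=-s_z$, so these three vanish. Then (ii) gives $s_x+s_y=0$, so $s=0$.
Finally \eqref{mid} gives $w_2=0$, and so $w=0$.

Let $\ell=t_2$. Then $\hat u_1=\hat u_4=0$ and $\hat u_2+\hat u_3=0$. For $r$
this gives $r_y=r_z=-r_x$ and $2r_x=r_y+r_z$, so $r=0$. For the other terms it
gives
\[
s_x=-w_1,\quad s_y=w_4,\quad 2w_1+s_y+s_z=0,\quad 2w_4+s_z-s_x=0.
\]
Hence $w_1=w_4=\theta$ and $s=(-\theta,\theta,-3\theta)$ for some $\theta$.
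Since $\hat u_2\cdot t_2=0$, the first identity of \eqref{mid} reads
$w_4+s_z=w_2+w_4$, so $w_2=-3\theta$. Since $\hat u_3\cdot t_2=0$ and
$\hat u_4=0$, the first identity of \eqref{pair} reads
$w_2-w_3=2(s_y-s_x)=4\theta$. As $w_2+w_3=-2\theta$, we get $w_2=\theta$. So
$\theta=0$ and $\eta=0$. The case $\ell=t_3$ follows by the reflection which
exchanges $t_2$ and $t_3$.

For general $\eta$, take $v=P_1+2P_2+P_3$. The other two interior points of $F$
are $v+t$ with $t=-t_2$ and $t=t_3$. Subtract the equations at $v$ from those
at $v+t$. The result is the same system for $\eta(\cdot+t)-\eta$, which is
constant and therefore zero. An element of $Y$ which is invariant under two
independent translations is constant. So $\eta$ is constant, and hence zero.
\end{proof}

\begin{rem}\label{count}
The space $\Sigma_h$ has a local basis. It is the direct sum, over the vertices
$v$, of the fields $\lambda_v\sigma$ with $\sigma$ piecewise constant and
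satisfying the traction conditions on the faces at $v$. At an interior lattice
vertex there are $24\cdot6$ coefficients and $36\cdot3$ conditions. The
dependencies among the conditions are the solutions of \eqref{M1} with $u=0$.
By the proof of Lemma~\ref{relations}, such a solution vanishes on the faces
whose two edges at $v$ are short. There remains one parameter for each of the
six long edges at $v$. So there are $42$ unknowns per vertex, or $7$ per
tetrahedron. The method may also be implemented by hybridization \cite{GWX19}.
\end{rem}

\section{Error analysis}\label{errors}
We now pass from the local results to stability, for $k=1$ and $m\ge4$. The
argument uses only the conclusions of Lemmas~\ref{kernel} and~\ref{trans}, the
fact that $\Phi$ commutes with lattice translations, and the following
properties of $Y$. Its elements are affine maps. It is invariant under
translations and dilations of the variable. An element which vanishes on a
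plane is zero. Finally, $Y$ is the kernel of a homogeneous first order operator
$\D$ with constant coefficients such that
\begin{equation}\label{ckorn}
\inf_{\eta\in Y}\|H-\eta\|_{1,S_1}\le c\|\D H\|_{0,S_1},\qquad H\in H^1(S_1).
\end{equation}

Here $\D(w,s,r)=(\eps(w),\dev\grad s,\dev\grad r)$, where $\dev$ denotes the
trace free part. For $w$, \eqref{ckorn} is Korn's inequality. For $s$, write
$\grad s=E+\kappa I$ with $E$ trace free and $(\grad s)_{ij}=\partial_js_i$.
For $i\ne j$ we have $\partial_j\kappa=\partial_iE_{ij}-\partial_jE_{ii}$.
Ne\v cas's inequality $\|\kappa-\bar\kappa\|_0\le c\|\grad\kappa\|_{-1}$, where
$\bar\kappa$ is the mean value, and Poincar\'e's inequality then give
\eqref{ckorn}. See \cite{Ciarlet13} for these inequalities on Lipschitz
domains.

We identify $T\in\T_0$ with $S_1=hS_m$, and we rescale $\Phi$ by setting
$(\Phi_h\eta)(x)=\Phi[\eta(h\,\cdot)](x/h)$. By the second assertion of
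Lemma~\ref{kernel} and scaling,
\begin{equation}\label{equiv}
c^{-1}\|\eta\|_{0,\omega}\le\|\Phi_h\eta\|_{0,\omega}\le c\|\eta\|_{0,\omega},
\qquad\eta\in Y,
\end{equation}
on every copy $\omega$ of $hS_2$, $hS_3$ or $hS_4$. Fix $u\in R(\Omega)$ and put
\[
\rho=\sup_{\tau\in\Sigma_h}\frac{(\div\tau,u)}{\|\tau\|_0},\qquad
\rho(\omega)=\sup_{\tau\in\Sigma(\omega)}
\frac{(\div\tau,u)}{\|\tau\|_{0,\omega}}.
\]
For a family of patches $\omega$ with bounded overlap,
\begin{equation}\label{overlap}
\sum_\omega\rho(\omega)^2\le c\rho^2.
\end{equation}
Indeed, we may test with $\sum\tau_\omega$, where
$\|\tau_\omega\|_{0,\omega}=\rho(\omega)$ and
$(\div\tau_\omega,u)=\rho(\omega)^2$. Let $\Lambda_T$ be the union of the
copies of $hS_4$ in $T$ which meet $\partial T$.

\begin{lemma}\label{korn}
For each $T\in\T_0$ there is $\eta_T\in Y$ such that
\[
\|u-\Phi_h\eta_T\|_{0,T}+h^{-1/2}\|u-\Phi_h\eta_T\|_{0,\Lambda_T}\le c\rho.
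\]
\end{lemma}
\begin{proof}
The copies of $hS_3$ in $T$ are $\omega_\gamma=h(\sum_i\gamma_iP_i+S_3)$, where
$\gamma$ is a multi-index with $|\gamma|=m-3$. On the finite dimensional space
$R(\omega_\gamma)/N(\omega_\gamma)$, the quantity $\rho(\omega_\gamma)$ is a
norm. By Lemma~\ref{kernel} and scaling, there is therefore $\eta_\gamma\in Y$
with
\[
\|u-\Phi_h\eta_\gamma\|_{0,\omega_\gamma}\le ch\rho(\omega_\gamma).
\]
If $\gamma'$ is obtained from $\gamma$ by moving one unit from one entry to
another, the two patches share a copy of $hS_2$. By \eqref{equiv}, and since
$\eta_\gamma-\eta_{\gamma'}$ is affine,
\[
\|\eta_\gamma-\eta_{\gamma'}\|_{0,\omega_\gamma}
\le ch\bigl(\rho(\omega_\gamma)+\rho(\omega_{\gamma'})\bigr).
\]
Any two patches which intersect are joined by at most three such moves.

Define a continuous piecewise linear function $H$ on $T$ by
$H(v)=\eta_{\gamma(v)}(v)$, where $\omega_{\gamma(v)}$ is some patch containing
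the vertex $v$. On $\omega_\gamma$, the difference $H-\eta_\gamma$ is piecewise
linear with nodal values $(\eta_{\gamma(v)}-\eta_\gamma)(v)$. So
\[
h^{-1}\|H-\eta_\gamma\|_{0,\omega_\gamma}
+\|\grad(H-\eta_\gamma)\|_{0,\omega_\gamma}\le c\tilde\rho_\gamma,
\]
where $\tilde\rho_\gamma$ is the sum of $\rho(\omega_{\gamma'})$ over the
$\gamma'$ within three moves of $\gamma$. By \eqref{overlap},
$\sum\tilde\rho_\gamma^2\le c\rho^2$. Since $\D\eta_\gamma=0$, we obtain
$\|\D H\|_{0,T}\le c\rho$. Thus \eqref{ckorn} gives $\eta_T\in Y$ with
$\|H-\eta_T\|_{1,T}\le c\rho$. By \eqref{equiv},
\[
\|u-\Phi_h\eta_T\|_{0,\omega_\gamma}
\le ch\tilde\rho_\gamma+c\|H-\eta_T\|_{0,\omega_\gamma}.
\]
Squaring and summing over all $\gamma$ gives the bound on $T$. For the bound on
$\Lambda_T$ we sum over the patches contained in $\Lambda_T$. They lie within
distance $ch$ of $\partial T$, and the square of the $L^2$ norm of $H-\eta_T$
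on this strip is at most $ch\|H-\eta_T\|_{1,T}^2$.
\end{proof}

We can now prove the main result. The proof for $k\ge2$ is completed in
section~\ref{higher}.

\begin{thm}\label{main}
Let $\T_0$ be any conforming tetrahedral mesh of $\Omega$, and let $k\ge1$.
There is a constant $c$ such that, for all $m\ge4$ and all $v\in V_h$, there is
$\tau\in\Sigma_h$ with
\[
\div\tau=v,\qquad\|\tau\|_0\le c\|v\|_0.
\]
\end{thm}
\begin{proof}[Proof for $k=1$]
We claim that every $T\in\T_0$ satisfies
\begin{equation}\label{claim}
\|u\|_{0,T}+h^{-1/2}\|u\|_{0,\Lambda_T}\le c\rho.
\end{equation}
Each tetrahedron of $\T_0$ is joined across faces to one which has a face in
$\Gamma_D$. By induction we may therefore assume that $T$ has a face $F$ which
either lies in $\Gamma_D$, or is shared with some $T'$ satisfying
\eqref{claim}.

Consider the copies $S$ of $hS_4$ in $T$ which have a face in $F$. These faces
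cover $F$. In the case of a neighbor $T'$, each such face is also a face of a
copy $S'\subset\Lambda_{T'}$. In the boundary case we let $S'$ be the mirror
image of $S$, regard it as lying outside the domain, and put $u=0$ on it. A
field in $\Sigma(S\cup S')$, restricted to $S$ and extended by zero, then
belongs to $\Sigma_h$, because no traction is prescribed on $\Gamma_D$. So
\eqref{overlap} holds for the patches $S\cup S'$ in both cases.

These patches are translates and dilates of a single one, which does not depend
on $h$. By Lemma~\ref{trans}, equivalence of norms and scaling,
\[
\|u\|_{0,S}\le c\bigl(\|u\|_{0,S'}+h\rho(S\cup S')\bigr).
\]
Hence $\sum_S\|u\|_{0,S}^2\le ch\rho^2$. With an inverse trace inequality,
\eqref{equiv} and Lemma~\ref{korn}, this gives
\[
\|\eta_T\|_{0,F}^2\le ch^{-1}\sum_S\|\eta_T\|_{0,S}^2
\le ch^{-1}\sum_S\|\Phi_h\eta_T\|_{0,S}^2\le c\rho^2.
\]
As $\|\cdot\|_{0,F}$ is a norm on $Y$, we conclude that
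$|\Phi_h\eta_T|\le c\rho$ pointwise on $T$. Since $|\Lambda_T|\le ch$,
Lemma~\ref{korn} now yields \eqref{claim}.

Summing over $\T_0$, we have proved
\begin{equation}\label{infsup}
\|u\|_0\le c\sup_{\tau\in\Sigma_h}\frac{(\div\tau,u)}{\|\tau\|_0},
\qquad u\in R(\Omega).
\end{equation}
For $k=1$ we have $\div\Sigma_h\subset V_h=R(\Omega)$, and the theorem follows
by duality.
\end{proof}

The error estimates follow in the usual way. Let $P_h$ be the $L^2$ projection
onto $V_h$.

\begin{thm}\label{conv}
Let $k\ge1$ and $m\ge4$. Then \eqref{HRh} has a unique solution,
$\div\sigma_h=P_hg$, and
\[
\|\sigma-\sigma_h\|_{H(\div)}+\|P_hu-u_h\|_0
\le c\inf_{\tau\in\Sigma_h}\|\sigma-\tau\|_{H(\div)}.
\]
If $\sigma\in H^{k+1}(\Omega;\Sym)$ and $u\in H^k(\Omega;\R^3)$, then
\[
\|\sigma-\sigma_h\|_{H(\div)}+\|u-u_h\|_0\le ch^k(\|\sigma\|_{k+1}+\|u\|_k).
\]
\end{thm}
\begin{proof}
Since $\div\Sigma_h=V_h$, the solution exists and is unique, and
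$\div\sigma_h=P_hg$. The error satisfies
\[
(A(\sigma-\sigma_h),\tau)+(\div\tau,P_hu-u_h)=0,\qquad\tau\in\Sigma_h.
\]
So $\sigma_h$ is the best approximation of $\sigma$, in the norm defined by
$A$, among the fields in $\Sigma_h$ with divergence $P_hg$. Given
$\tau\in\Sigma_h$, Theorem~\ref{main} provides $\tilde\tau\in\Sigma_h$ with
$\div\tilde\tau=P_h\div(\sigma-\tau)$ and
$\|\tilde\tau\|_0\le c\|\div(\sigma-\tau)\|_0$. Comparing $\sigma_h$ with
$\tau+\tilde\tau$ bounds $\|\sigma-\sigma_h\|_0$. Clearly also
$\|g-P_hg\|_0\le\|\div(\sigma-\tau)\|_0$. Testing the error equation with a
preimage of $P_hu-u_h$ from Theorem~\ref{main} gives
$\|P_hu-u_h\|_0\le c\|\sigma-\sigma_h\|_0$.

For the last estimate, take for $\tau$ the Lagrange interpolant of $\sigma$ of
degree $k$. It belongs to $\Sigma_h$, since $\sigma n$ vanishes at the nodes of
each face in $\Gamma_N$.
\end{proof}

\begin{rem}
For a homogeneous isotropic material with $\Gamma_D=\partial\Omega$, the
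constants in Theorem~\ref{conv} remain bounded in the incompressible limit.
Indeed, the error equation with $\tau$ the identity matrix shows that the trace
of $\sigma-\sigma_h$ has mean value zero, and such fields satisfy
$\|\tau\|_0\le c(\|\dev\tau\|_0+\|\div\tau\|_0)$; see \cite{BBF13}. We do not
claim an additional order of convergence for the stress in $L^2$. For $k=1$ our
estimate also requires one more derivative of $\sigma$ than that of
\cite{AAW14}.
\end{rem}

\begin{rem}\label{lines}
If $\Omega$ is a union of tetrahedra of a single lattice and
$\Gamma_D=\partial\Omega$, there is a short proof of Theorem~\ref{main}. Extend
$v$ by zero, write $v=\sum_{a=1}^3v_at_a$, and put
\[
\tau(x)=\sum_{a=1}^3t_at_a'\int_{-\infty}^0v_a(x+\xi t_a)\ud\xi.
\]
For each $a$, space is tiled by triangular prisms parallel to $t_a$, and each
prism is a stack of tetrahedra separated by complete cross sections. So $\tau$
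is piecewise of degree $k$, $\tau n$ is continuous, and $\div\tau=v$. This
construction fails for general $\T_0$, because the prisms end at its faces.
\end{rem}

\section{The elements of higher degree}\label{higher}
It remains to prove Theorem~\ref{main} for $k\ge2$. We first take $k=2$, so
that $R(\omega)$ consists of piecewise rigid motions, and prove the analogues
of Lemmas~\ref{kernel} and~\ref{trans}. Now there is a single oscillating mode.
Let $\zeta$ be the lowest order N\'ed\'elec field on the lattice whose
circulation is $1$ along each edge from $v$ to $v+t_a$, and $0$ along each long
edge. It is a piecewise rigid motion with continuous tangential components. In
this section we put
\[
Y=\RM\times\R,\qquad\Phi(w,\chi)=w+\chi\zeta,\qquad
\D(w,\chi)=(\eps(w),\grad\chi).
\]
These have the properties listed at the start of section~\ref{errors}.

Let $u\in N(\omega)$, and let $f$ be an interior face with vertices $v,v',v''$.
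The points $x_f$ of Lemma~\ref{mult} are
\[
x_{vv'}=\tfrac15(2v+2v'+v'')\quad\text{for }\psi=\lambda_v\lambda_{v'},
\qquad
x_{vv'}+x_{vv''}-x_{v'v''}\quad\text{for }\psi=\lambda_v^2.
\]
Write $\mu_{K,f}=u_K(x_f)-\hat u_f$. For $\psi=\lambda_v\lambda_{v'}$,
\eqref{M} gives $\mu_{K,f}\cdot(v'-v)=0$ on both sides of $f$. So the component
of the jump of $u$ along $v'-v$ vanishes at $x_{vv'}$. The jump is a rigid
motion, so this component vanishes on the whole line through $x_{vv'}$ in that
direction. The three lines obtained in this way bound a triangle. Hence
\emph{the tangential part of the jump vanishes on $f$}.

For an edge $E$ with $G\subset E\subset f$, let $b$ be the vertex of $f$ not on
$E$, and put $\alpha^\psi_{f,E}=\mu_{K,f}\cdot(b-v)$. By what we have just
shown, this does not depend on the side $K$. By \eqref{M},
\begin{equation}\label{alt}
\alpha^\psi_{f,E}=-\alpha^\psi_{f',E}
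\end{equation}
whenever $f$ and $f'$ are two interior faces of one tetrahedron which meet in
$E$. We write $A_{f,E}$ for $\alpha^\psi_{f,E}$ when $\psi$ is the product of
the hat functions of the two endpoints of $E$. For an endpoint $v$ of $E$ we
put $D^v_{f,E}=A_{f,E}-\alpha^{\psi}_{f,E}$ with $\psi=\lambda_v^2$. Both
quantities change sign as in \eqref{alt}.

Now let $f$ lie between two tetrahedra $K$, $K'$ of the same lattice. Its
vertices are $x^-$, $x^0=x^-+t_a$ and $x^+=x^0+t_b$ for some $a\ne b$. We call
$x^0$ its middle vertex, and $x^-x^0$ and $x^0x^+$ its first and second short
edge. The vertices $z$, $z'$ of $K$, $K'$ opposite $f$ satisfy $z+z'=x^-+x^+$.
The jump of $u$ across $f$ is determined by the affine function
\[
L_f(x)=(u_{K'}-u_K)(x)\cdot(z-x),\qquad x\in f,
\]
which is unchanged if the two sides are exchanged. By \eqref{M},
$\mu_{K,f}\cdot(z-v)=\mu_{K',f}\cdot(z'-v)=0$. Therefore
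\[
L_f(x_f)=\mu_{K',f}\cdot(x^--v)+\mu_{K',f}\cdot(x^+-v)
=\sum_E\alpha^\psi_{f,E},
\]
where the sum is over the short edges $E$ of $f$ which contain $G$. So $L_f$
takes the value $A_{f,E}$ at the point $x_{vv'}$ of a short edge $E=vv'$, and
the value $0$ at the corresponding point of the long edge. These three values
determine $L_f$. Let $E$, $E'$ be the short edges of $f$. Taking
$\psi=\lambda_v^2$, we find
\begin{equation}\label{D}
\begin{aligned}
D^v_{f,E}&=A_{f,E'}&&\text{if $v\in E$ is not the middle vertex,}\\
D^v_{f,E}+D^v_{f,E'}&=0&&\text{if $v$ is the middle vertex.}
\end{aligned}
\end{equation}

For the field $\zeta$, the circulations give the values $2$, $0$, $-2$ of $L_f$
at $x^-$, $x^0$, $x^+$. So its values at the points $x_{vv'}$ are $2/5$ for the
first short edge, $-2/5$ for the second, and $0$ for the long edge. Note that a
short edge of a tetrahedron is first in one of the two adjacent faces and
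second in the other.

\begin{lemma}\label{kernel2}
Lemma~\ref{kernel} holds for $k=2$.
\end{lemma}
\begin{proof}
The second assertion is clear, since $\zeta$ has nonzero jumps. Let
$u\in N(S_2)$, and consider the closed path of short edges with vertices
\[
(v_0,\dots,v_7)=(02,\ 03,\ 13,\ 23,\ 02,\ 12,\ 13,\ 01),
\]
indexed modulo $8$. Put $E_n=v_{n-1}v_n$ and $f_n=v_{n-1}v_nv_{n+1}$. The $f_n$
are the eight interior faces of $S_2$. The first and second short edges of
$f_n$ are $E_n$ and $E_{n+1}$, and $f_{n-1}$ and $f_n$ belong to one
tetrahedron. Let $A_n=A_{f_n,E_n}$, so that $A_{f_{n-1},E_n}=-A_n$. By
\eqref{alt} and the first line of \eqref{D},
\[
D^{v_n}_{f_n,E_n}=-D^{v_n}_{f_{n-1},E_n}=-A_{n-1},\qquad
D^{v_n}_{f_n,E_{n+1}}=-D^{v_n}_{f_{n+1},E_{n+1}}=A_{n+2}.
\]
The second line of \eqref{D} gives $A_{n+2}=A_{n-1}$. Since $3$ and $8$ are
coprime, all $A_n$ are equal. So $u-\chi\zeta$ has no jumps for
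$\chi=5A_0/2$, and it is a rigid motion on $S_2$.

Now let $u\in N(S_3)$, and let $\chi_j$ be the constant for the copy $P_j+S_2$.
The tetrahedron $U_{j,j+1}$ has one face interior to copy $j$ and one interior
to copy $j+1$, and these faces meet in a short edge. By \eqref{alt},
$\chi_j=\chi_{j+1}$. With this common value $\chi$, the field $u-\chi\zeta$ is
a rigid motion on each copy. It is the same one on all four, because they
overlap. It is also the same on $I$, by tangential continuity. The case $m=4$
follows as in Lemma~\ref{kernel}.
\end{proof}

\begin{lemma}\label{trans2}
Lemma~\ref{trans} holds for $k=2$.
\end{lemma}
\begin{proof}
We have $u=w+\chi\zeta$ on $S$. Of the three edge directions in $F$, two are
short for $S$ and two are short for $S'$. So there is an edge $E$ in $F$, not
contained in $\partial F$, which is short for both. It lies in three tetrahedra
on each side. On the faces $f\supset E$ interior to $S'$ we have $L_f=0$, and
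so $A_{f,E}=0$. By \eqref{alt}, $A_{f,E}=0$ on all faces around $E$. On those
interior to $S$ its value is $\pm2\chi/5$, so $\chi=0$.

Now test with $\lambda_v\sigma$, where $\sigma\in\Sym$ is constant and $v$ is a
lattice point interior to $F$. This gives $\int_F\lambda_vw\ud s=0$, and so
$w(v)=0$, because $\lambda_v|_F$ is symmetric about $v$. The three such points
are not collinear, so $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $k\ge2$]
With Lemmas~\ref{kernel2} and~\ref{trans2}, the argument of
section~\ref{errors} proves \eqref{infsup} for quadratic stresses and piecewise
rigid motions $u$. Let $v\in V_h$. By duality, there is a piecewise quadratic
$\tau_1\in\Sigma_h$ such that $v-\div\tau_1$ is orthogonal to $\RM$ on each
$K\in\T_h$, and $\|\tau_1\|_0\le c\|v\|_0$.

The remainder is removed with the bubbles of \cite{HZ15}. On $K$, consider the
span of the fields $\lambda_z\lambda_{z'}\,\phi\,qq'$, where $z,z'$ are distinct
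vertices, $q=z'-z$ and $\phi\in\P_{k-2}(K)$. They have zero traction on
$\partial K$. If $w\in\P_{k-1}(K;\R^3)$ is orthogonal to their divergences,
then the choice $\phi=q'\eps(w)q$ shows that $q'\eps(w)q=0$ for all six edges,
so $w\in\RM$. Hence the divergence maps the bubbles onto the orthogonal
complement of $\RM$ in $\P_{k-1}(K;\R^3)$. By scaling and an inverse
inequality, there is a sum $\tau_2$ of bubbles with
$\div\tau_2=v-\div\tau_1$ and
\[
\|\tau_2\|_0\le ch\|v-\div\tau_1\|_0\le c\|v\|_0.
\]
Then $\tau=\tau_1+\tau_2$ has the required properties.
\end{proof}

\begin{rem}
As in \cite{AW03,AAW14}, there is a reduced variant. Take piecewise rigid
motions for the displacement, and those quadratic stresses in $\Sigma_h$ whose
divergence is a piecewise rigid motion. Theorem~\ref{main} with $k=2$ shows at
once that this conforming pair is stable. It contains the linear pair, and so
it converges with first order.
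\end{rem}

\end{document}
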